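\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Dev}{\operatorname{Dev}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Deterministic Streaming Coloring Is Almost as Hard as\\ Storing the Graph}
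\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Chen, and Sun proved that deterministic single-pass semi-streaming algorithms cannot color graphs of maximum degree $\Delta$ with $\exp(\Delta^{o(1)})$ colors. Their bound applies to algorithms with less than one bit of memory per edge, whereas storing an edge takes $\Theta(\log n)$ bits.

\medskip

We close almost all of this gap. For every $\Delta<C\le n/2$, we show that a deterministic single-pass $C$-coloring algorithm with $s\ge n\log n$ bits of memory must have
\[
s\ \ge\ n\Delta\cdot(\log n)^{1-o(1)}/\polylog C .
\]
This determines the degree threshold for every semi-streaming space bound. With $O(n\log^q n)$ bits, $\Delta+1$ colors suffice when $\Delta\le\log^{q-1}n$, while $\min\{n/2,\exp(\Delta^{\Omega(1)})\}$ colors are necessary when $\Delta\ge\log^{q-1+\delta}n$, for any constants $q\ge1$ and $\delta>0$.

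\medskip

The proof combines the spectral positivity method of Kelley and Meka with a density increment argument that runs on many scales at once.
\end{abstract}

\tableofcontents

\section{Introduction}

In streaming graph coloring, an algorithm reads the edges of an $n$-vertex graph once, in an arbitrary order, and then outputs a proper coloring. It knows an upper bound $\Delta$ on the maximum degree. The trivial algorithm stores all edges in $O(n\Delta\log n)$ bits and uses $\Delta+1$ colors. With randomization, Assadi, Chen, and Khanna~\cite{ACK19} achieve the same number of colors in the semi-streaming space~\cite{FKMSZ05} of $n\cdot\polylog n$ bits.

Assadi, Chen, and Sun~\cite{ACS22} showed that randomization is necessary. By their main theorem, a deterministic algorithm with $s\ge n\log\Delta$ bits needs
\begin{equation}\label{eq:acs}
\Big(\Omega\big(n\Delta/(k^2s)\big)\Big)^k\quad\text{colors, provided that } \Delta\ge 64\ln^2(2n)\text{ and }1\le k\le\log_\Delta n .
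\end{equation}
For $s=O(n\log^qn)$, they deduce that $\exp(\Delta^{\Omega(1)})$ colors are needed at $\Delta=200\log^{q+1}n$.

The bound~\eqref{eq:acs} is trivial once $s\ge n\Delta$. The missing factor of $\log n$ matters, because the exponential lower bound concerns polylogarithmic degrees, for which $\log n$ is a power of $\Delta$. For instance, \eqref{eq:acs} does not exclude a $(\Delta+1)$-coloring algorithm for $\Delta=\log^2n$ whose memory holds only $O(\sqrt\Delta)$ edges per vertex. It also says nothing about smaller degrees. We therefore ask:

\begin{quote}
\emph{Can a deterministic algorithm with many bits per edge, but far too few to store the graph, find a coloring with few colors in one pass?}
\end{quote}

\subsection{Our Contributions}

We show that it cannot.

\begin{result}\label{res:main}
For $\Delta<C\le n/2$, every deterministic single-pass $C$-coloring algorithm with $s\ge n\log n$ bits has $s\ge n\Delta\cdot(\log n)^{1-o(1)}/\polylog C$.
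\end{result}

Theorem~\ref{thm:main} gives the precise statement. It implies that for $\Delta\ge\log^{\Omega(1)}n$, the space complexity of coloring with $\exp(\Delta^{o(1)})$ colors (and at most $n/2$) is $n\Delta^{1-o(1)}\log n$. Thus the trivial algorithm is nearly optimal. When $\log C=\log^{o(1)}n$, Result~\ref{res:main} improves on~\eqref{eq:acs} by a factor of $(\log n)^{1-o(1)}$ in space, and the exponent $1$ is the best possible. It also gives the optimal exponent of the degree at which semi-streaming algorithms fail.

\begin{result}\label{res:threshold}
Fix $q\ge1$ and $\delta>0$. Deterministic single-pass algorithms with $O(n\log^qn)$ bits need $\min\{n/2,\exp(\Delta^{\Omega(1)})\}$ colors whenever $\log^{q-1+\delta}n\le\Delta<n$. For $\Delta\le\log^{q-1}n$, they can store the graph and use $\Delta+1$ colors.
\end{result}

In particular, with $O(n)$ words of memory, the exponential lower bound starts at $\Delta=\log^\delta n$.

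We do not obtain the tradeoff up to constant factors. Some loss in $C$ is unavoidable (Section~\ref{sec:alg}), but our power of $\log C$ is large, so~\eqref{eq:acs} remains stronger for very large palettes. The $o(1)$ in Result~\ref{res:main} also prevents us from saying anything about constant degrees.

\subsection{Our Techniques}

From~\cite{ACS22} we take the multi-party communication game, the adversary that samples each player's input adaptively, and the idea of recording all edges that are consistent with the messages. Their measure of progress is the number of pairs known to be non-edges. This number barely changes when the players have many bits per edge.

We use instead the probability that a correlated sample of vertices is monochromatic. To increase it, we prove a variant of the sifting and spectral positivity arguments of Kelley and Meka~\cite{KM23}, in the matrix form of Kelley, Lovett, and Meka~\cite{KLM24}. Our variant handles many different matrices simultaneously. Its proof conditions on a random prefix of coordinates, as in correlation rounding and information-theoretic de Finetti theorems~\cite{RT12,BH13}. The main new ingredient is a hierarchy of scales that keeps the information cost of each increment small.

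\subsection{Recent Related Work}

Chakrabarti, Ghosh, and Stoeckl~\cite{CGS22} proved that adversarially robust $C$-coloring, and hence deterministic $C$-coloring, takes $\Omega(n\Delta^2/C)$ bits. Czumaj, Peng, Shi, and Sohler~\cite{CPSS26} extended the lower bound of~\cite{ACS22} to hypergraphs, at degree $\Theta(\log^{q+2}n)$. Neither bound exceeds a constant number of bits per edge, and we know of no earlier one that does. Stoeckl~\cite{Sto23} studied the related problem of finding an item missing from a stream.

With several passes, deterministic semi-streaming algorithms can use few colors. Assadi, Chakrabarti, Ghosh, and Stoeckl~\cite{ACGS23} obtain $\Delta+1$ colors in $O(\log\Delta\log\log\Delta)$ passes. Chechik, Chen, and Zhang~\cite{CCZ26} obtain $O(\Delta)$ colors in $O(\sqrt{\log\Delta})$ passes.

\section{High-Level Overview}

This section is informal, and the proofs do not depend on it.

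\paragraph{The difficulty.} Split the stream among $k$ players. Let $H$ consist of the edges that occur in some input consistent with the messages so far. The output must be proper on $H$. If the next player receives edges sampled from a distribution $\nu$ and has $t$ bits per edge, we can only force $H$ to acquire $\nu$-measure $e^{-O(t)}$. Making $H$ complete in this way would take $e^{\Theta(t)}$ players. We want $t$ close to $\log n$, and only about $\polylog C$ players.

\paragraph{Sparse graphs still restrict colorings.} Suppose $H$ is a union of $e^t$ disjoint balanced complete bipartite graphs. Then two vertices on the same side of a component are at least twice as likely to share a color as two uniform vertices. So the adversary gains a factor of $2$ by passing to subsets of density about $e^{-t}$. Spectral positivity gives a similar gain in general, on subsets whose description takes about $t\log C$ bits.

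These subsets depend on the coloring, so the adversary has to use a distribution over subsets. The player could then confine $H$ to a small fraction of the subsets. To prevent this, we sample each edge inside the intersection of $T\gg t$ independent subsets. With $t$ bits, the player cannot bias most of the $T$ choices. However, an intersection of $T$ subsets that cost $t$ bits each is a single vertex unless $t\lesssim\sqrt{\log n}$. We need much cheaper subsets.

\paragraph{Many scales.} We maintain a forest whose nodes are distributions on vertices. The roots are cheap, and each step toward the leaves multiplies the permitted cost by a factor $A$. Edges are sampled using $T$ roots, and the other levels appear only in the analysis. We define a score of the forest, at most $1$, and increase it with each player in three steps.
\begin{itemize}
\item Since $H$ has many new edges, there is side information $W$, of about $T$ bits, that is informative about the color classes for many of the $T$ roots (Lemma~\ref{lem:orth}).
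\item The $T$ samples from the forest share the information in $W$. For a typical sample, $W$ reveals about each level only as much as the next coarser level can pay for (Lemma~\ref{lem:proj}).
\item Refining some level by the part of $W$ visible one level below increases the score (Lemma~\ref{lem:gain}).
\end{itemize}
With $J$ levels we can take $t=A^{J-O(1)}$, and we need $(J^J\log C)^{O(1)}$ players. Balancing $A$ against $J^J$ gives the $o(1)$ term in Result~\ref{res:main}.

\section{Preliminaries}

\paragraph{Notation.} The vertex set is $V=[n]$, and $\log$ has base $2$. We write $\HH$, $\II$, and $\DD$ for entropy, mutual information, and relative entropy, all in nats, and $\ln_+x=\max\{0,\ln x\}$. The letter denoting a law also denotes its marginal and conditional probabilities, as in $M(z)$ and $M(z\mid u)$. For a law $\nu$ on $V\times V$ and a graph $H$, let $\nu(H)$ be the probability that the sampled pair is an edge of $H$.

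Besides the chain rule, data processing, and Pinsker's inequality, we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:dv} $\E_\beta X\le\DD(\beta\|\alpha)+\ln\E_\alpha e^X$ (the Donsker--Varadhan inequality).
\item\label{f:plus} If $q>0$ and $\E[1/q]\le1$, then $\E\ln_+q\le\E\ln q+1$. This holds because $\ln_+q-\ln q\le1/q$.
\item\label{f:conc} If two laws satisfy $m'\le am$ pointwise, then $\HH_{m'}(X\mid Y)\le a\,\HH_m(X\mid Y)$. This holds because conditional entropy is concave and nonnegative.
\end{enumerate}

We also use the following result, which strengthens one of Harsha et al.~\cite{HJMR10}.

\begin{proposition}[Strong functional representation lemma; Li and El Gamal~{\cite[Theorem 1]{LE18}}]\label{prop:sfrl}
For finite random variables $U,Y$, there is a random variable $\Sigma$, independent of $U$, such that $Y$ is a function of $(U,\Sigma)$ and, with all quantities measured in bits,
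\[
\HH(Y\mid\Sigma)\le\II(U;Y)+\log(\II(U;Y)+1)+4 .
\]
\end{proposition}

If $B$ is a function of $U$, we can apply this independently for each value of $B$. We obtain $\Sigma$ independent of $U$ such that $Y$ is a function of $(U,\Sigma)$ and, in nats,
\begin{equation}\label{eq:sfrl}
\HH(Y\mid B,\Sigma)\le3\,\II(U;Y\mid B)+3 .
\end{equation}

\section{The Lower Bound}

We begin with a compression lemma, and then state the communication game and the main theorem. Sections~\ref{sec:orth} and~\ref{sec:forest} develop two further tools, and Section~\ref{sec:adv} gives the adversary.

\subsection{Compression with Many Bits per Edge}

\begin{definition}\label{def:comp}
Fix a graph $H$ on $V$ and an integer $d$. A graph is \textbf{admissible} if it is edge-disjoint from $H$ and has maximum degree at most $d$. Let $\Phi$ map admissible graphs to $\{0,1\}^s$. For $\phi$ in the image of $\Phi$, let $H_\phi$ be the union of $H$ and all graphs in $\Phi^{-1}(\phi)$.
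\end{definition}

The complement of $H_\phi$ corresponds to the missing graph of~\cite{ACS22}. The next lemma takes the place of their compression lemma.

\begin{lemma}\label{lem:comp}
Let $n\ge2$. Let $\nu$ be a law on $V\times V$ whose two marginals equal $m$, with $m(u)\le a/n$ for all $u$ and $\nu\{(u,u):u\in V\}\le1/16$. If $d\ge1024a$, then there is $\phi$ in the image of $\Phi$ such that
\[
\nu(H_\phi[S])\ge2^{-5-512as/(nd)}\qquad\text{for every $S\subseteq V$ with $m(S)\ge7/8$.}
\]
\end{lemma}

\begin{proof}
For each $\phi$, let $S_\phi$ minimize $\nu(H_\phi[S])$ subject to $m(S)\ge7/8$. Let $\delta=\max_\phi\nu(H_\phi[S_\phi])$.

Draw $N=\lfloor nd/(64a)\rfloor\ge16n$ independent samples from $\nu$. Call a sample \emph{usable} if its endpoints differ and each of them lies in fewer than $d$ other samples. A fixed vertex lies in at most $2Na/n\le d/32$ samples in expectation. So a sample is unusable with probability at most $1/16+2/32=1/8$, and with probability at least $1/2$ there are at least $3N/4$ usable samples. The usable samples outside $H$ form an admissible graph $G$. Every usable sample is an edge of $H_{\Phi(G)}$.

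If $m(S)\ge7/8$, a sample has an endpoint outside $S$ with probability at most $1/4$. By Hoeffding's inequality, except with probability $2^ne^{-N/8}\le1/4$, every such $S$ contains at least $N/2$ samples. Hence with probability at least $1/4$ there is $\phi$ such that at least $N/4$ samples are edges of $H_\phi[S_\phi]$. A union bound gives $1/4\le2^s2^N\delta^{N/4}$. Therefore $\log(1/\delta)\le4+4(s+2)/N\le5+512as/(nd)$.
\end{proof}

\subsection{The Coloring Communication Game}

We use the game of~\cite{ACS22}. There are $k$ players, who hold edge-disjoint graphs on $V$ whose union has maximum degree at most $\Delta$. In turn, each writes $s$ bits on a shared blackboard. The final blackboard must determine a proper $C$-coloring of the union. A streaming algorithm with $s$ bits of memory gives such a protocol for every $k$, with memory states as messages.

Fix a deterministic protocol and let $d=\lfloor\Delta/k\rfloor$. Our adversaries choose messages $\phi_1,\dots,\phi_k$ and graphs $H_0\subseteq\dots\subseteq H_k$ as follows. The graph $H_0$ is empty. Given $\phi_1,\dots,\phi_r$, apply Definition~\ref{def:comp} to $H=H_r$ and the message function $\Phi$ of player $r+1$. Choose $\phi_{r+1}$ in the image of $\Phi$, and set $H_{r+1}=H_{\phi_{r+1}}$.

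\begin{lemma}\label{lem:valid}
The graph $H_k$ has a proper $C$-coloring.
\end{lemma}

\begin{proof}
For each $r$, take any admissible graph $G_r$ that produces $\phi_r$. These graphs are edge-disjoint, since $G_r\subseteq H_r\setminus H_{r-1}$, and their union has maximum degree at most $kd\le\Delta$. All such choices give the same blackboard, and every edge of $H_k$ occurs in one of them. So the output is proper on $H_k$.
\end{proof}

We can now state the main theorem. Let
\[
\xi(n)=\exp\big(\sqrt{\ln\ln n\cdot\ln\ln\ln n}\,\big)=(\log n)^{o(1)} .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $\eta$ with the following property. Let $n\ge n_0$, $1\le\Delta<C\le n/2$, and $s\ge n\log n$. If a deterministic single-pass algorithm with $s$ bits of memory properly $C$-colors every $n$-vertex graph of maximum degree at most $\Delta$, then
\[
s\ \ge\ \frac{n\Delta\log n}{(\xi(n)\cdot\log C)^{\eta}} .
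\]
This holds for insertion-only streams without repeated edges.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $\delta>0$ and $q\ge1$, and let $n$ be sufficiently large and $\Delta<n$. The following hold for deterministic single-pass algorithms.
\begin{enumerate}[label=$(\roman*)$]
\item If $s\ge n\log n$ and $x:=n\Delta\log n/s\ge\log^\delta n$, then at least $\min\{n/2,\,2^{x^{1/(2\eta)}}\}$ colors are needed.
\item If $s=O(n\log^qn)$ and $\Delta\ge\log^{q-1+\delta}n$, then $\min\{n/2,\exp(\Delta^{\Omega(1)})\}$ colors are needed.
\item If $\Delta\ge\log^\delta n$ and $\Delta<C\le\min\{n/2,\exp(\Delta^{o(1)})\}$, then $C$-coloring has space complexity $n\Delta^{1-o(1)}\log n$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $C\le n/2$, Theorem~\ref{thm:main} gives $\log C\ge x^{1/\eta}/\xi(n)$. This proves $(i)$, since $\xi(n)=x^{o(1)}$. For $(ii)$, pad the memory to $\Theta(n\log^qn)$ bits, note that $x=\Omega(\Delta^{\delta/(q-1+\delta)})$, and apply $(i)$ with $\delta/2$. For $(iii)$, the theorem gives $\max\{s,\lceil n\log n\rceil\}\ge n\Delta^{1-o(1)}\log n$, so the maximum is $s$. Storing the graph gives the upper bound.
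\end{proof}

The theorem follows from two communication bounds. The first covers large palettes, and is essentially the argument of~\cite{ACS22}.

\begin{proposition}\label{prop:large}
If the game with $k=\lceil128\ln n\rceil$ players has a protocol with $C\le n/2$ and $s\ge n$, then $s=\Omega(n\Delta/\log^2n)$.
\end{proposition}

\begin{proof}
It suffices to rule out $n\le s\le nd/(2^{13}k)$. We maintain a vertex set, initially $V$. Before player $r+1$, let $E$ be the set of non-edges of $H_r$ inside it. Delete the vertices of $E$-degree greater than $8k|E|/n$; there are at most $n/(4k)$ of them. If at most half of $E$ survives, choose any message. Otherwise apply Lemma~\ref{lem:comp} to the uniform law on surviving pairs, with $a=8k$. At least a $1/64$ fraction of these pairs enter $H_{r+1}$.

In both cases $|E|$ is multiplied by at most $63/64$. After $k$ players $E$ is empty, so $H_k$ has a clique on at least $3n/4$ vertices. This contradicts Lemma~\ref{lem:valid}.
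\end{proof}

The second bound is the main part of the paper. For integers $J\ge6$ and $C\ge2$, define
\begin{equation}\label{eq:par}
p=2J,\qquad L=(2C)^{p^J},\qquad\gamma=(100\ln L)^{-2},\qquad\eps=10^{-7}\gamma,\qquad k=\lceil2\ln L/\eps\rceil .
\end{equation}

\begin{proposition}\label{prop:small}
Let $A\ge k^4$ be an integer, and suppose $\ln n\ge A^{J+6}$ and $\Delta\ge A$. Then every protocol for the game with $k$ players and $C$ colors has $s>n\Delta A^{J-5}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J^*=\lceil\sqrt{\ln\ln n/\ln\ln\ln n}\,\rceil$. Let $A$ be the fourth power of the value of $k$ in~\eqref{eq:par} for $J=J^*$. Then $A=\Theta\big(((2J^*)^{J^*}\log C)^{12}\big)=(\xi(n)\log C)^{O(1)}$, so it suffices to show $s=\Omega(n\Delta\ln n/A^{36})$.

If $\Delta<A$, this follows from $s\ge n\log n$. If $\ln n<A^{12}$, it follows from Proposition~\ref{prop:large}. Otherwise let $J\ge6$ be the largest integer with $A^{J+6}\le\ln n$. For large $n$ we have $J\le\ln\ln n/(12J^*\ln J^*)\le J^*$. Hence Proposition~\ref{prop:small} applies to $J$ and $A$, and gives $s>n\Delta A^{J-5}\ge n\Delta\ln n/A^{12}$.
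\end{proof}

\subsection{Orthogonal Pairs Force Simultaneous Deviations}\label{sec:orth}

Let $(\Omega,\alpha)$ be a finite probability space, and let $L,\gamma$ be as in~\eqref{eq:par}. For each $i\in[T]$, let $x_i$ map $\Omega$ to finite-dimensional vectors with nonnegative entries and Euclidean norm at most $L-1$. Let $e_i$ be a unit vector in the same space. For a tuple $\vec y=(y_1,\dots,y_T)$ of vectors of norm at most $1$, define
\[
\Dev(\vec y)=\big\{\omega\in\Omega:\ \ip{x_i(\omega)-e_i}{y_i}\ge1/100\text{ for at least $\gamma T$ indices } i\big\}.
\]

\begin{lemma}\label{lem:orth}
Suppose $\Omega_0\subseteq\Omega$ satisfies $\alpha(\Omega_0\cap\Dev(\vec y))\le L^{-6T}$ for every such $\vec y$. Then for independent $\omega,\omega'\sim\alpha$,
\[
\Pr\big[\omega,\omega'\in\Omega_0\text{ and }\ip{x_i(\omega)}{x_i(\omega')}=0\text{ for all }i\big]\le3e^{-2T/5}.
\]
\end{lemma}

\begin{proof}
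Let $c=1/100$ and $\Omega_1=\Omega_0\setminus\Dev(-e_1,\dots,-e_T)$. Let $\pi$ be the probability in the statement with $\Omega_1$ in place of $\Omega_0$. As $\alpha(\Omega_0\setminus\Omega_1)\le L^{-6T}$, it suffices to show $\pi\le e^{-2T/5}$. Form $\hat x_i$ by appending to $x_i$ one coordinate equal to $c$, so that $\|\hat x_i\|\le L$. Put $\hat x_{T+i}=\hat x_i$ and
\[
\Gamma=\Big\|\sum_{\omega\in\Omega_1}\alpha(\omega)\bigotimes_{b=1}^{2T}\hat x_b(\omega)\Big\|,
\qquad\text{so}\qquad
\Gamma^2=\sum_{\omega,\omega'\in\Omega_1}\alpha(\omega)\alpha(\omega')\prod_{i=1}^T\ip{\hat x_i(\omega)}{\hat x_i(\omega')}^2 .
\]
We prove that $\pi e^{3T/5}\le\Gamma^2\le e^{T/5}$.

\emph{Lower bound.} Let $g_i(\omega)=\ip{x_i(\omega)}{e_i}$. Write $\ip{\hat x_i(\omega)}{\hat x_i(\omega')}=P_i+Q_i$, where $P_i=g_i(\omega)g_i(\omega')+c^2$ and $Q_i$ is the inner product of the components of $x_i(\omega),x_i(\omega')$ orthogonal to $e_i$. Both are positive semidefinite kernels, and so are all their entrywise products. Thus every term in the expansion of $\prod_i(P_i+Q_i)^2$ contributes nonnegatively to $\Gamma^2$, and
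\[
\Gamma^2\ge\sum_{\omega,\omega'\in\Omega_1}\alpha(\omega)\alpha(\omega')\prod_i(P_i^2+Q_i^2).
\]
For a pair counted by $\pi$, we have $Q_i=-g_i(\omega)g_i(\omega')$. Hence $P_i^2+Q_i^2\ge c^4/2$ for all $i$. For all but $2\gamma T$ indices, both values of $g_i$ exceed $0.99$, and then $P_i^2+Q_i^2\ge1.92$. Since $\gamma\le10^{-4}$, the product is at least $1.92^T(c^4/4)^{2\gamma T}\ge e^{3T/5}$.

\emph{Upper bound.} Assume $\Gamma\ge1$. For a tuple of coordinates $\vec I=(I_1,\dots,I_{2T})$, let
\[
w(\omega,\vec I)=\prod_b\hat x_b(\omega)_{I_b},\qquad
\Psi(\vec I)=\sum_{\omega\in\Omega_1}\alpha(\omega)w(\omega,\vec I),\qquad
\sigma(\omega,\vec I)=\frac{\alpha(\omega)w(\omega,\vec I)\Psi(\vec I)}{\Gamma^2}.
\]
Then $\sigma$ is a law on pairs with $\omega\in\Omega_1$, and $\sigma(\vec I)=\Psi(\vec I)^2/\Gamma^2$. For $S\subseteq[2T]$ and $b\notin S$, let $y_b^S$ be the unit vector $\sqrt{\sigma(I_b=\cdot\mid I_S)}$, which is a function of $I_S$.

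Fix an order of $[2T]$, and let $S(b)$ be the set of predecessors of $b$. On the support of $\sigma$,
\[
\Gamma=\frac{\alpha(\omega)w(\omega,\vec I)\sqrt{\sigma(\vec I)}}{\sigma(\omega,\vec I)}
=\frac{\alpha(\omega)}{\sigma(\omega)}\prod_b\frac{\hat x_b(\omega)_{I_b}\,\big(y_b^{S(b)}\big)_{I_b}}{\sigma(I_b\mid\omega,I_{S(b)})}.
\]
Take logarithms and expectations, and apply Jensen's inequality to each factor. This gives
\begin{equation}\label{eq:chain}
\ln\Gamma\le\sum_b\E_\sigma\ln\ip{\hat x_b(\omega)}{y_b^{S(b)}} .
\end{equation}

For a fixed $S$, call $b\notin S$ \emph{large} if $\ip{\hat x_b(\omega)}{y_b^S}\ge1+2c$. If $b\in\{i,T+i\}$ is large and $y$ is $y_b^S$ without its appended coordinate, then $\ip{x_i(\omega)-e_i}{y}\ge c$. Let $\cE(I_S)$ be the set of $\omega\in\Omega_1$ with at least $2\gamma T$ large indices. Applying the hypothesis to the two halves of $[2T]$, with zero vectors on $S$, gives $\alpha(\cE(I_S))\le2L^{-6T}$. By Cauchy--Schwarz,
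\[
\sigma\big(\omega\in\cE(I_S)\big)\le\frac1{\Gamma^2}\Big(\sum_{\omega,\vec I}\alpha(\omega)w(\omega,\vec I)^2\Big)^{1/2}\Big(2L^{-6T}\sum_{\vec I}\Psi(\vec I)^2\Big)^{1/2}\le\frac{L^{2T}\sqrt2L^{-3T}}{\Gamma}\le2L^{-T}.
\]
Now average~\eqref{eq:chain} over a uniformly random order. When $h$ indices remain, the next one is large with probability at most $\min\{1,2\gamma T/h\}+2L^{-T}\le\sqrt{2\gamma T/h}+2L^{-T}$. A large index contributes at most $\ln L$, and any other index at most $2c$. Summing over $h\le2T$,
\[
\ln\Gamma\le4cT+(4\sqrt\gamma+4L^{-T})\,T\ln L\le T/10 . \qedhere
\]
\end{proof}

\subsection{Forests and Their Scores}\label{sec:forest}

\begin{definition}
Let $\cB$ be a partition of $V$. A \textbf{forest} over $\cB$ is a finitely supported law $M$ of random variables $(Z_0,\dots,Z_J)$ such that $Z_0$ determines a vertex $U$, each $Z_{j-1}$ determines $Z_j$, and $Z_J$ determines the part $B\in\cB$ that contains $U$. The values of $Z_j$ are the \textbf{nodes} of level $j$. Leaves have level $0$ and roots have level $J$. We write $m$ for the law of $U$, and $B(z)$ for the part determined by a node $z$. For $j\in[J]$, let
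\[
\cost_j(M)=\sum_{z\text{ of level }j}|B(z)|\cdot\max_{u\in V}M(Z_j=z,\,U=u).
\]
For $I\subseteq V$, let $f_I(z)$ be the indicator of $U\in I$ if $z$ is a leaf, and let
\[
f_I(z)=\big(\E[f_I(Z_{j-1})\mid Z_j=z]\big)^p\qquad\text{if $z$ has level $j\ge1$.}
\]
The \textbf{score} of a partial coloring $\chi$ is $F(\chi,M)=\sum_I\E f_I(Z_J)$, summed over its color classes $I$. For a law $\mu$ on partial colorings, let $F(\mu,M)=\E_{\chi\sim\mu}F(\chi,M)$.
\end{definition}

The score is the probability that $p^J$ vertices get the same color, when we sample a root and then repeatedly sample $p$ independent children of each node. In particular, it is at most $1$.

The \emph{trivial forest} has $U$ uniform, $Z_0=U$, and $Z_j=B$ for $j\ge1$. All its costs equal $1$. A \emph{mixture} of forests is formed after making their node sets disjoint. Scores, costs, and $m$ are linear under mixtures.

\begin{lemma}\label{lem:ops}
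Let $M$ be a forest over $\cB$.
\begin{enumerate}[label=$(\alph*)$]
\item If $\cB'$ refines $\cB$ and $B'\in\cB'$ is the part containing $U$, then $((Z_j,B'))_j$ is a forest over $\cB'$ with the same $m$, no larger costs, and no smaller scores.
\item Conditioning on an event of probability $\pi$ multiplies each cost by at most $1/\pi$.
\item If $\mu$ never colors a vertex of $S$ and $F(\mu,M)>0$, then $F(\mu,M)\le M(U\notin S)\cdot F(\mu,M(\cdot\mid U\notin S))$.
\item If $1/(an)\le m(u)\le a/n$ for all $u$, then $\E\big[M(Z_j\mid U)/M(Z_j\mid B)\big]\le a^2\cost_j(M)$ for $j\in[J]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a function of $U$, and let $f'_I$ be the node values of $((Z_j,Y))_j$. Induction on $j$ and Jensen's inequality give $\E[f'_I(Z_j,Y)\mid Z_j]\ge f_I(Z_j)$. Taking $Y=B'$ proves the claim about scores in $(a)$, and taking $Y$ to be the indicator of $S$ proves $(c)$. The claim about costs in $(a)$ follows from $\sum_{B'\subseteq B}|B'|=|B|$, and $(b)$ is immediate. The expectation in $(d)$ equals $\sum_{z,u}M(z,u)\,M(u\mid z)\,m(B(z))/m(u)$, and $m(B(z))/m(u)\le a^2|B(z)|$.
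\end{proof}

\paragraph{The vectors of a forest.} Fix $\mu$ and $M$ with $F:=F(\mu,M)>0$. Let $\mu(I)$ be the probability that the nonempty set $I$ is a color class. For a root $z$, let $F(z)=\sum_I\mu(I)f_I(z)\le1$. Define a law $\rho$ of $(I,Z_J,\dots,Z_0)$ by
\[
\rho(I,z_J)=\frac{\mu(I)M(z_J)f_I(z_J)}{F},\qquad
\rho(z_{j-1}\mid z_j,I)=\frac{M(z_{j-1}\mid z_j)\,f_I(z_{j-1})}{f_I(z_j)^{1/p}} .
\]
Consider a leaf $z_0$ with vertex $u$ and ancestors $z_1,\dots,z_J$, where $F(z_J)>0$. Define vectors indexed by the sets $I$:
\[
e(z_J)_I=\sqrt{\rho(I\mid z_J)},\qquad x(z_0)_I=e(z_J)_I\cdot\frac{\rho(z_0\mid z_J,I)}{M(z_0\mid z_J)},
\]
with $x(z_0)_I=0$ if $e(z_J)_I=0$. Then $e(z_J)$ is a unit vector, and it equals $\E_M[x(Z_0)\mid z_J]$. The last fraction above is $0$ if $u\notin I$. Otherwise it equals $f_I(z_J)^{-1/p}\prod_{j=1}^{J-1}f_I(z_j)^{1-1/p}\le f_I(z_J)^{-1/p}$. Since $\sum_{I\ni u}\mu(I)\le1$,
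\begin{equation}\label{eq:vec}
x(z_0)\text{ is supported on sets containing }u,\qquad\text{and}\qquad\|x(z_0)\|^2\le1/F(z_J).
\end{equation}

\paragraph{Refining one level.} Let $N$ be a finitely supported law of $(Z_0,W)$ in which $Z_0\sim M$ and $W$ determines the root. For $j\in[J]$, define a forest $M^{(j)}$ as follows. Sample $Z_0\sim M$, and then sample $W'\sim N(W\mid Z_{j-1})$ with fresh randomness. The node at level $h$ is $(Z_h,W')$ for $h\le j$, and $Z_h$ for $h>j$. Since the law of $W'$ depends only on $Z_{j-1}$,
\begin{equation}\label{eq:othercosts}
\cost_h(M^{(j)})=\cost_h(M)\qquad\text{for all }h\ne j .
\end{equation}

\begin{lemma}\label{lem:gain}
With roots of score $F(z)=0$ contributing zero to the expectation,
\[
\max_{j\in[J]}F(\mu,M^{(j)})\ \ge\ F+\E_N\Big[F(Z_J)\cdot\big\|\E_N[x(Z_0)\mid W]-e(Z_J)\big\|^2\Big].
\]
\end{lemma}

\begin{proof}
For a function $g(I,z,w)$, let $[g]_j$ be its expectation when $(I,z)\sim\rho(I,Z_j)$ and $w\sim N(W\mid Z_j=z)$. Set $X_0=1$. For a node $z$ of level $j\ge1$, with sums over its children $z'$, set
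\[
Y_j(I,z,w)=\sum_{z'}\rho(z'\mid z,I)\frac{N(w\mid z')}{N(w\mid z)},\qquad
X_j(I,z,w)=\sum_{z'}\rho(z'\mid z,I)\frac{N(w\mid z')}{N(w\mid z)}X_{j-1}(I,z',w).
\]

We first relate $Y_j$ to the score. In $M^{(j)}$, the node values below level $j$ are unchanged, and the level-$j$ node $(z,w)$ has value $f_I(z)Y_j^p$. So the average value of the nodes that replace $z$ is $f_I(z)\,\E_{w\mid z}Y_j^p$. The factor $\E_{w\mid z}Y_j^p$ is at least $1$, because $\E_{w\mid z}Y_j=1$. At each higher node, the ratio of the new value to the old one is the $p$-th power of the $\rho$-average of the ratios at its children. As these ratios are at least $1$, it is at least their $\rho$-average. Consequently
\begin{equation}\label{eq:gain}
F(\mu,M^{(j)})\ge F\cdot[Y_j^p]_j .
\end{equation}

Let $G=\max_j[Y_j^p]_j\ge1$, and define $q_j$ by $1-1/q_j=(1-1/p)^j$. We claim that $[X_j^{q_j}]_j\le G$ for all $j\in[J]$. For $j=1$ this holds because $X_1=Y_1$ and $q_1=p$. For $j\ge2$, write $X_j=Y_j\bar X$, where $\bar X$ is a weighted average of values of $X_{j-1}$. By Jensen's inequality and induction,
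\[
[Y_j\bar X^{q_{j-1}}]_j\le[X_{j-1}^{q_{j-1}}]_{j-1}\le G .
\]
The number $\tau=q_j/q_{j-1}\in(0,1)$ satisfies $p(1-\tau)+\tau=q_j$. Thus $X_j^{q_j}=(Y_j^p)^{1-\tau}(Y_j\bar X^{q_{j-1}})^\tau$, and H\"older's inequality proves the claim.

Since $p=2J$, we have $(1-1/p)^J\ge1/2$. Hence $q_J\ge2$ and $[X_J^2]_J\le G$. Unrolling the recursion and using that $W$ determines the root gives $X_J(I,z,w)=\E_N[x(Z_0)_I\mid w]/e(z)_I$. Therefore
\[
F\cdot G\ge F\cdot[X_J^2]_J=\E_N\Big[F(Z_J)\,\big\|\E_N[x(Z_0)\mid W]\big\|^2\Big].
\]
Given the root, $\E_N[x(Z_0)\mid W]$ has mean $e(Z_J)$, a unit vector. The lemma now follows from the variance identity and~\eqref{eq:gain}.
\end{proof}

\subsection{A Communication Lower Bound for Small Palettes}\label{sec:adv}

We now prove Proposition~\ref{prop:small}. Suppose toward a contradiction that $s\le n\Delta A^{J-5}$.

\paragraph{Parameters.} In addition to~\eqref{eq:par}, let
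\[
a=3k,\qquad T=A^{J-2},\qquad t=A^{J-4},\qquad\lambda_j=A^{J-j+1},\qquad\theta_j=A^{-j-2},\qquad\kappa_r=(1+\eps)^r/L .
\]
We use throughout that $\lambda_j\ge A\ge k^4$ for $j\in[J]$, and that $k\ge10^7\max\{J,\ln L,1/\gamma\}$.

\begin{definition}\label{def:cert}
An \textbf{$r$-valid coloring} of a graph is a proper partial $C$-coloring that leaves at most $(k-r)n/(2k)$ vertices uncolored. An \textbf{$r$-certificate} is a partition $\cB$ and a forest $M$ over it such that:
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:marg} $1/(an)\le m(u)\le a/n$ for all $u\in V$;
\item\label{c:cost} $\cost_j(M)\le e^{r\lambda_j}$ for all $j\in[J]$;
\item\label{c:part} the part of $\cB$ that contains a uniform vertex has entropy at most $rA^{J+4}$;
\item\label{c:score} $F(\chi,M)\ge\kappa_r$ for every $r$-valid coloring $\chi$ of $H_r$.
\end{enumerate}
\end{definition}

The trivial forest over $\{V\}$ is a $0$-certificate. Indeed, a $0$-valid coloring has a class of at least $n/(2C)$ vertices, so its score is at least $(2C)^{-p^J}=1/L$. On the other hand, $\kappa_k>1$, so Lemma~\ref{lem:valid} shows that no $k$-certificate exists. It remains to turn an $r$-certificate, for $r<k$, into an $(r+1)$-certificate.

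\paragraph{The adversary.} Given an $r$-certificate, the adversary does the following.
\begin{enumerate}[label=$(\roman*)$]
\item Refine the partition by Lemma~\ref{lem:sat} below, and split the forest by Lemma~\ref{lem:ops}$(a)$. Call the results $\cB$ and $M$ again.
\item Let $\alpha$ be the law of $\omega=(U,Z_0^1,\dots,Z_0^T)$, where $U\sim m$ and the leaves $Z_0^i$ are independent samples from $M(\cdot\mid U)$. Write $Z_j^i$ for the ancestors of $Z_0^i$, and $\vec Z_J$ for the tuple of roots.
\item Sample $\vec Z_J$, and then sample $\omega,\omega'$ independently from $\alpha(\cdot\mid\vec Z_J)$. Let $\nu$ be the law of their vertices $(U,U')$.
\item Choose $\phi_{r+1}$ by applying Lemma~\ref{lem:comp} to $\nu$.
\end{enumerate}

Step $(i)$ preserves \ref{c:marg}, \ref{c:cost}, and \ref{c:score}. Since $a^2e^{r\lambda_j}\le e^{k\lambda_j}$, Lemma~\ref{lem:ops}$(d)$ gives, both before and after that step,
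\begin{equation}\label{eq:moment}
\E_M\frac{M(Z_j\mid U)}{M(Z_j\mid B)}\le e^{k\lambda_j},\qquad\text{and hence}\qquad\II_M(Z_j;U\mid B)\le k\lambda_j\qquad(j\in[J]).
\end{equation}

The purpose of step $(i)$ is that side information about the vertex should say little about a freshly sampled node.

\begin{lemma}\label{lem:sat}
The partition $\cB$ of an $r$-certificate has a refinement $\cB'$ that satisfies \ref{c:part} with $r+1$ and has the following property. For $h\in[J-1]$ and every finite random variable $Y$ that is independent of $Z_h$ given $U$,
\[
\II(Z_h;Y\mid B')\le3\theta_h\big(\II(U;Y\mid B')+1\big).
\]
\end{lemma}

\begin{proof}
All information quantities here are under $M$. Choose the refinement that maximizes
\[
\sum_{h=1}^{J-1}\theta_h^{-1}\,\II(Z_h;B'\mid B)-\HH(B'\mid B).
\]
The maximum is nonnegative, so~\eqref{eq:moment} gives $\HH(B'\mid B)\le\sum_hk\lambda_h/\theta_h\le JkA^{J+3}$. By \ref{f:conc} and \ref{c:marg}, the same conditional entropy for a uniform vertex is at most $aJkA^{J+3}\le A^{J+4}$. This proves the first claim.

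If $Y$ is a function of $U$, maximality and the chain rule give $\II(Z_h;Y\mid B')\le\theta_h\HH(Y\mid B')$. For general $Y$, take $\Sigma$ from~\eqref{eq:sfrl}, realized independently of $(U,Z_h)$. Then
\[
\II(Z_h;Y\mid B')\le\II(Z_h;Y\mid B',\Sigma)\le\theta_h\HH(Y\mid B',\Sigma)\le3\theta_h\big(\II(U;Y\mid B')+1\big). \qedhere
\]
\end{proof}

From now on, $\cB$ and $M$ are the objects obtained in step $(i)$.

\begin{lemma}\label{lem:dense}
Lemma~\ref{lem:comp} applies to $\nu$, and $\nu(H_{r+1}[S])\ge e^{-t/2}$ whenever $m(S)\ge7/8$.
\end{lemma}

\begin{proof}
Both marginals of $\nu$ equal $m$, and $d\ge\Delta/(2k)\ge1024a$. By \ref{f:conc}, $\HH_M(B)\le akA^{J+4}\le A^{J+5}$. The roots are independent given $U$, so~\eqref{eq:moment} gives
\[
\II(U;U')\le\II(U;\vec Z_J)\le\HH_M(B)+Tk\lambda_J\le2A^{J+5}.
\]
The event $U=U'$ has probability at most $a/n$ under $m\times m$. Data processing therefore gives $\nu(U=U')\ln(n/a)\le2A^{J+5}+\ln2$. As $\ln n\ge A^{J+6}$, we get $\nu(U=U')\le1/16$. Finally, $5+512as/(nd)\le5+3072k^2A^{J-5}\le t/2$.
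\end{proof}

The next lemma bounds what a short message can reveal about a typical one of the $T$ samples, even after the law $\alpha$ is biased.

\begin{lemma}\label{lem:proj}
Let $\beta$ be a law of $\omega$ with $U\sim m$ and $\DD(\beta\|\alpha)\le t$. Let $W$ be a function of $\omega$ that determines $\vec Z_J$ and takes at most $L^{6T}+1$ values for each value of $\vec Z_J$. For $\omega\sim\beta$ and uniform $i\in[T]$, with probability at least $1-\gamma/50$,
\begin{equation}\label{eq:good}
\beta(Z_0^i)\le2M(Z_0^i)\qquad\text{and}\qquad
Q_{ij}:=\frac{\beta(Z_{j-1}^i,W)}{M(Z_{j-1}^i)\,\beta(W\mid Z_J^i)}\le e^{\lambda_j/2}\quad\text{for all }j\in[J].
\end{equation}
\end{lemma}

\begin{proof}
Information quantities are under $\beta$ unless marked otherwise. Let
\[
\delta_i=\E_\beta\,\DD\big(\beta(Z_0^i\mid U,Z_0^1,\dots,Z_0^{i-1})\,\big\|\,M(Z_0\mid U)\big),\qquad\delta_S=\sum_{i\in S}\delta_i .
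\]
Then $\delta_{[T]}\le t$, so $\E_i\delta_i\le A^{-2}$. By convexity, $\DD(\beta(Z_0^i)\|M)\le\delta_i$. Together with \ref{f:dv} and~\eqref{eq:moment}, this gives
\begin{equation}\label{eq:single}
\E_\beta\ln\frac{M(Z_h^i\mid U)}{M(Z_h^i\mid B)}\le\delta_i+k\lambda_h\qquad(h\in[J]).
\end{equation}

Fix $j\in[J]$ and let $h=j-1$. We have $\E_\beta\ln Q_{ij}\le\delta_i+\II(Z_h^i;W\mid Z_J^i)$. We will show that
\begin{equation}\label{eq:target}
\E_i\,\II(Z_h^i;W\mid Z_J^i)\le30k\lambda_j/A .
\end{equation}
Partition $[T]$ into blocks of size $b=\min\{T,A^h\}$. For $i$ in a block $S$, let $Y_i=(Z_h^{i'}:i'\in S,\ i'<i)$. Then
\begin{align}
\sum_{i\in S}\II(Z_h^i;W\mid Z_J^i)
&\le\II(Z_h^S;W\mid Z_J^S)+\sum_{i\in S}\HH(Z_h^i\mid Z_J^i)-\HH(Z_h^S\mid Z_J^S)\notag\\
&\le\II(Z_h^S;W\mid Z_J^S)+\sum_{i\in S}\II(Z_h^i;Y_i\mid B).\label{eq:block}
\end{align}
The first line is subadditivity of $\HH(Z_h^S\mid W)$. The second uses that $Z_h^i$ determines $Z_J^i$, and subadditivity of $\HH(Z_J^S\mid B)$.

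\emph{The first term of~\eqref{eq:block}.} Let $\bar S=[T]\setminus S$. The term is at most $\HH(W\mid\vec Z_J)+\II(U,Z_0^S;Z_J^{\bar S}\mid B)$. By~\eqref{eq:single},
\[
\II(U,Z_0^S;Z_J^{\bar S}\mid B)\le\E_\beta\ln\frac{\beta(Z_J^{\bar S}\mid U,Z_0^S)}{\prod_{i\in\bar S}M(Z_J^i\mid B)}\le t+\sum_{i\in\bar S}(\delta_i+k\lambda_J)\le2t+(T-b)kA .
\]
Also $\HH(W\mid\vec Z_J)+2t\le6T\ln L+1+2t\le kT$. So the first term, divided by $b$, is at most
\[
\big(kT+(T-b)kA\big)/b\le2k\lambda_j/A .
\]
For the last inequality, note that $b=T$ if $j=J$, and $b=A^{j-1}$ otherwise.

\emph{The second term of~\eqref{eq:block}.} It vanishes if $h=0$, because then $b=1$. Suppose $h\ge1$. Fix $i\in S$, and write $Z=Z_h^i$, $Y=Y_i$, and $\ell=k\lambda_h=kA\lambda_j$. Let $\beta'$ be the law of $(U,Y,Z)$ in which $(U,Y)\sim\beta$ and $Z$ is a fresh sample from $M(Z_h\mid U)$. By convexity, $\DD(\beta(U,Y,Z)\|\beta')\le\delta_i$. Set
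\[
X=\ln_+\frac{\beta'(Z\mid Y,B)}{M(Z\mid B)},\qquad\text{so that}\qquad
\II(Z;Y\mid B)\le\E_\beta\ln\frac{\beta(Z\mid Y,B)}{M(Z\mid B)}\le\delta_i+\E_\beta X .
\]
By \ref{f:plus}, $\E_{\beta'}X\le\II_{\beta'}(Z;Y\mid B)+1$. By convexity and~\eqref{eq:moment}, $\E_{\beta'}e^X\le1+e^\ell$. Considering $X\le2\ell$ and $X>2\ell$ separately shows that $e^{X/(2\ell)}\le1+X/\ell+e^{X+1-2\ell}$. Hence \ref{f:dv}, applied to $X/(2\ell)$, gives
\[
\E_\beta X\le2\ell\delta_i+2\,\E_{\beta'}X+4\ell e^{1-\ell}\le2\ell\delta_i+2\,\II_{\beta'}(Z;Y\mid B)+6 .
\]
The chain rule and~\eqref{eq:single} give $\II(U;Y\mid B)\le2\delta_S+b\ell$. Applying Lemma~\ref{lem:sat} to $\beta'$, we conclude that
\[
\II(Z;Y\mid B)\le3\ell\delta_i+6\theta_h(2\delta_S+b\ell+1)+6 .
\]
Now average over $i\in[T]$. The average of $\delta_S$ is at most $b$, and $\theta_hb\le A^{-2}$. The result is at most $27\ell/A^2+6\le28k\lambda_j/A$. This proves~\eqref{eq:target}.

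\emph{Conclusion.} Since $\E_\beta[1/Q_{ij}]\le1$, \ref{f:plus} and~\eqref{eq:target} give $\E_i\E_\beta\ln_+Q_{ij}\le32k\lambda_j/A$. By Markov's inequality and a union bound over $j$, the second condition in~\eqref{eq:good} fails with probability at most $64Jk/A$. For each $i$, the first condition fails with probability at most twice the total variation distance between $\beta(Z_0^i)$ and $M$. By Pinsker's inequality this is at most $\sqrt{2\delta_i}$, whose average is at most $2/A$. Finally, $(64Jk+2)/A\le\gamma/50$.
\end{proof}

We now combine the tools to increase the score against any fixed law on colorings.

\begin{lemma}\label{lem:inc}
For every law $\mu$ on $r$-valid colorings of $H_{r+1}$, there is a forest $M'$ over $\cB$ with
\[
F(\mu,M')\ge(1+4\eps)\kappa_r\qquad\text{and}\qquad\cost_j(M')\le e^{(r+1)\lambda_j}/L\quad\text{for all }j\in[J].
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_r\ge1/L$. Since $H_r\subseteq H_{r+1}$, \ref{c:score} gives $\E_MF(Z_J)=F(\mu,M)\ge\kappa$. Call a root $z$ \emph{poor} if $F(z)<\kappa/2$, and let $\pi$ be the probability of a poor root under $M$.

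If $\pi\ge\gamma/100$, let $M'$ be $M$ conditioned on the root not being poor. Its score is at least $\kappa(1-\pi/2)/(1-\pi)\ge(1+\pi/2)\kappa\ge(1+4\eps)\kappa$. Since $F(z)\le1$, we have $1-\pi\ge\kappa/2$. So the costs grow by a factor of at most $2L\le e^{\lambda_j}/L$, as required. Assume from now on that $\pi<\gamma/100$.

\emph{Finding deviations.} Fix a tuple of roots $\vec z=(z^1,\dots,z^T)$, and work in the space $\alpha(\cdot\mid\vec z)$. If $z^i$ is not poor, let $x_i(\omega)=x(Z_0^i)$ and $e_i=e(z^i)$. If it is poor, let $x_i=0$ and let $e_i$ be any unit vector. By~\eqref{eq:vec}, $\|x_i\|\le\sqrt{2L}\le L-1$. If $UU'$ is an edge of $H_{r+1}$, then no color class contains both ends, so $\ip{x_i(\omega)}{x_i(\omega')}=0$ for all $i$.

Start with $\Omega_0$ equal to the whole space. While some set $\Omega_0\cap\Dev(\vec y)$ has measure greater than $L^{-6T}$, remove it from $\Omega_0$. At most $L^{6T}$ sets are removed, and then Lemma~\ref{lem:orth} applies.

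Do this for every $\vec z$, and let $\cD$ be the union of all removed sets. Let $W(\omega)$ record the roots of $\omega$ and which removed set, if any, contains it. For $\omega\in\cD$, let $\vec y(W)$ be the tuple that defined this set.

Let $S=\{u:\alpha(\cD\mid U=u)<e^{-t}\}$. Separating the cases $\omega\in\cD$, $\omega'\in\cD$, and neither, we get
\[
\nu(H_{r+1}[S])\le2e^{-t}+3e^{-2T/5}<e^{-t/2}.
\]
By Lemma~\ref{lem:dense}, $m(S)<7/8$. Define $\beta$ by sampling $U\sim m$, and then sampling $\omega$ from $\alpha(\cdot\mid U)$ if $U\in S$ and from $\alpha(\cdot\mid U,\cD)$ otherwise. Then $\DD(\beta\|\alpha)\le t$ and $\beta(\cD)\ge1/8$.

\emph{Choosing one sample.} Let $\cE_i$ be the event that $\omega\in\cD$, that~\eqref{eq:good} holds, that $Z_J^i$ is not poor, and that
\[
\ip{x_i(\omega)-e_i}{y_i(W)}\ge1/100 .
\]
This event is determined by $(Z_0^i,W)$. For uniform $i$ and $\omega\sim\beta$, the first and last conditions hold together with probability at least $\gamma/8$. By Lemma~\ref{lem:proj}, \eqref{eq:good} fails with probability at most $\gamma/50$. The probability that~\eqref{eq:good} holds and $Z_J^i$ is poor is at most $2\pi\le\gamma/50$. So we can fix $i$ with $\beta(\cE_i)\ge\gamma/16$.

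Let $N(z_0,w)=\frac12\beta(Z_0^i=z_0,\,W=w,\,\cE_i)$. By~\eqref{eq:good}, $\sum_wN(z_0,w)\le M(z_0)$. Assign the remaining mass of each leaf to a new symbol $\bot_z$, where $z$ is its root. Now $N$ is a law in which $Z_0\sim M$ and $W$ determines the root.

\emph{The score.} Under $N$, with probability at least $\gamma/32$, the value of $W$ is not one of the new symbols. In that case $F(Z_J)\ge\kappa/2$, and taking the inner product with $y_i(W)$ shows that $\|\E_N[x(Z_0)\mid W]-e(Z_J)\|\ge1/100$. By Lemma~\ref{lem:gain}, some $M'=M^{(j)}$ has
\[
F(\mu,M')\ge\kappa+\frac{\gamma}{32}\cdot\frac\kappa2\cdot10^{-4}\ge(1+4\eps)\kappa .
\]

\emph{The cost.} By~\eqref{eq:othercosts}, only level $j$ needs checking. Let $z$ be a node of level $j$ in $M$, with root $z_J$. Then
\[
M'((z,w),u)=\sum_{z'\text{ child of }z}M(z',u)\,N(w\mid z').
\]
If $w$ is not a new symbol, the bound on $Q_{ij}$ in~\eqref{eq:good} gives $N(w\mid z')\le e^{\lambda_j/2}\beta(w\mid Z_J^i=z_J)$. For $w=\bot_{z_J}$ we use $N(w\mid z')\le1$. Hence
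\[
\sum_w\max_uM'((z,w),u)\le(1+e^{\lambda_j/2})\max_uM(z,u).
\]
So $\cost_j$ grows by a factor of at most $1+e^{\lambda_j/2}\le e^{\lambda_j}/L$.
\end{proof}

The forest of Lemma~\ref{lem:inc} depends on $\mu$ and may be concentrated on few vertices. A separation argument removes both defects.

\begin{lemma}\label{lem:step}
There is an $(r+1)$-certificate.
\end{lemma}

\begin{proof}
Consider all forests $M'$ over $\cB$ that satisfy \ref{c:cost} with $r+1$, and write $m'$ for the law of the vertex. Associate with $M'$ the vector with coordinates
\[
F(\chi,M')/\kappa_r-(1+4\eps)\quad\text{for each $(r+1)$-valid coloring $\chi$ of $H_{r+1}$},
\]
and $2k-nm'(u)$ for each $u\in V$. Since forests can be mixed, these vectors form a convex set.

We claim that for any nonnegative weights on the coordinates, some vector in the set has a nonnegative weighted sum. If all colorings have weight zero, take the trivial forest. Otherwise, normalize the weights of the colorings to a law $\mu$. Let $S$ be the set of vertices whose weight exceeds $2k$ times the average vertex weight, so $|S|\le n/(2k)$. Uncoloring $S$ turns $\mu$ into a law $\mu'$ on $r$-valid colorings.

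Apply Lemma~\ref{lem:inc} to $\mu'$, and condition the resulting forest on $U\notin S$. By Lemma~\ref{lem:ops}$(c)$, the score does not decrease, and the event has probability at least $\kappa_r\ge1/L$. By Lemma~\ref{lem:ops}$(b)$, the conditioned forest satisfies \ref{c:cost} with $r+1$. It has the same score for $\mu$ as for $\mu'$, so the coloring coordinates have a nonnegative weighted sum. It avoids $S$, so the vertex coordinates do too. This proves the claim.

By the separating hyperplane theorem, the convex set meets the open set of vectors whose coordinates all exceed $-\eps$. So there is a forest with $m'(u)\le(2k+1)/n$ for all $u$, and with score at least $(1+3\eps)\kappa_r$ for every $(r+1)$-valid coloring of $H_{r+1}$. Mix it with the trivial forest, giving the latter weight $\eps\ge1/a$. The mixture satisfies \ref{c:marg} and \ref{c:cost}. It satisfies \ref{c:score} because $(1-\eps)(1+3\eps)\ge1+\eps$, and \ref{c:part} holds by Lemma~\ref{lem:sat}.
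\end{proof}

Applying Lemma~\ref{lem:step} for $r=0,\dots,k-1$ produces a $k$-certificate, which we saw is impossible. This proves Proposition~\ref{prop:small}, and with it Theorem~\ref{thm:main}.

\section{A Complementary Algorithm}\label{sec:alg}

For comparison, we record the streaming form of the product protocol described in~\cite{ACS22}. It is not new.

\begin{proposition}\label{prop:upper}
For every integer $1\le x\le\Delta$, there is a deterministic single-pass algorithm that uses $O(n\Delta\log n/x)$ bits and at most $\min\{n,(\Delta+1)^x\}$ colors.
\end{proposition}

\begin{proof}
Read the stream in at most $x$ batches of $\lceil n\Delta/(2x)\rceil$ edges. Store each batch, color it greedily with $\Delta+1$ colors, and then discard it. Maintain the common refinement of these colorings, renaming the colors into $[n]$ after each batch. The final coloring is proper on every batch.
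\end{proof}

Suppose $\Delta\le\polylog n$, and the memory is at least a sufficiently large constant times $n\log n$ but is smaller than $n\Delta\log n$ by a factor $x\ge\log^\delta n$. By Corollary~\ref{cor:main}$(i)$ and Proposition~\ref{prop:upper}, the optimal number of colors $C$ satisfies
\[
\min\big\{n/2,\ \exp(x^{\Omega(1)})\big\}\ \le\ C\ \le\ \min\big\{n,\ \exp(x^{1+o(1)})\big\}.
\]
We leave open the exact power of $x$, and whether the factor $\xi(n)$ can be removed from Theorem~\ref{thm:main}.

\begin{thebibliography}{FKMSZ05}

\bibitem[ACGS23]{ACGS23}
S.~Assadi, A.~Chakrabarti, P.~Ghosh, and M.~Stoeckl.
Coloring in graph streams via deterministic and adversarially robust algorithms.
In \emph{PODS}, 2023. arXiv:2212.10641.

\bibitem[ACK19]{ACK19}
S.~Assadi, Y.~Chen, and S.~Khanna.
Sublinear algorithms for $(\Delta+1)$ vertex coloring.
In \emph{SODA}, 2019.

\bibitem[ACS22]{ACS22}
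S.~Assadi, A.~Chen, and G.~Sun.
Deterministic graph coloring in the streaming model.
In \emph{STOC}, 2022. arXiv:2109.14891.

\bibitem[BH13]{BH13}
F.~G.~S.~L. Brand\~ao and A.~W. Harrow.
Quantum de Finetti theorems under local measurements with applications.
In \emph{STOC}, 2013.

\bibitem[CCZ26]{CCZ26}
S.~Chechik, H.~Chen, and T.~Zhang.
Faster deterministic streaming vertex coloring.
In \emph{ICALP}, 2026. arXiv:2605.07644.

\bibitem[CGS22]{CGS22}
A.~Chakrabarti, P.~Ghosh, and M.~Stoeckl.
Adversarially robust coloring for graph streams.
In \emph{ITCS}, 2022. arXiv:2109.11130.

\bibitem[CPSS26]{CPSS26}
A.~Czumaj, P.~Peng, R.~Shi, and C.~Sohler.
Streaming hypergraph coloring via palette sparsification.
arXiv:2608.19623, 2026.

\bibitem[FKMSZ05]{FKMSZ05}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model.
\emph{Theoretical Computer Science}, 348, 2005.

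\bibitem[HJMR10]{HJMR10}
P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan.
The communication complexity of correlation.
\emph{IEEE Transactions on Information Theory}, 56, 2010.

\bibitem[KLM24]{KLM24}
Z.~Kelley, S.~Lovett, and R.~Meka.
Explicit separations between randomized and deterministic number-on-forehead communication.
In \emph{STOC}, 2024. arXiv:2308.12451.

\bibitem[KM23]{KM23}
Z.~Kelley and R.~Meka.
Strong bounds for 3-progressions.
In \emph{FOCS}, 2023.

\bibitem[LE18]{LE18}
C.~T. Li and A.~El~Gamal.
Strong functional representation lemma and applications to coding theorems.
\emph{IEEE Transactions on Information Theory}, 64, 2018. arXiv:1701.02827.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, 2012.

\bibitem[Sto23]{Sto23}
M.~Stoeckl.
Streaming algorithms for the missing item finding problem.
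In \emph{SODA}, 2023.

\end{thebibliography}

\end{document}
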